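\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\mathchardef\mhyphen="2D
\newcommand{\mindisagree}{\ensuremath{\mathsf{min\mhyphen disagree}}}
\newcommand{\disagree}{\ensuremath{\mathsf{disagree}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}
\title{An $O(\sqrt{\log n})$-Approximation for Weighted\\ Correlation Clustering in Semi-Streaming Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study correlation clustering on $n$-node graphs with arbitrary weights, presented as a stream of edge insertions and deletions. The positive edges of such a graph can be sparsified, but the negative edges cannot. The algorithm of Ahn, Cormode, Guha, McGregor and Wirth therefore stores every negative edge, which may take $\Omega(n^2)$ space, and it approximates the minimum disagreement within $O(\log n)$.

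We give an $O(\sqrt{\log n})$-approximation that uses $O(n\polylog n)$ bits and $O(\sqrt{\log n})$ passes, however many negative edges there are. The same bounds hold for minimum multicut when the terminal pairs are streamed. The computation between passes takes exponential time, but stays within the space bound. The main step shows that a cheap clustering is determined by the labels of a few nodes, up to errors that are cheap to repair, and that suitable labels can be learned from a sample of the negative edges.
\end{abstract}

\section{Introduction}

In correlation clustering, introduced by Bansal, Blum and Chawla~\cite{BBC}, we are given a graph $G$ on a set $V$ of $n$ nodes, with positive edges $E^+$ and negative edges $E^-$. We write $w_e>0$ for the magnitude of the weight of edge $e$. A clustering is described by a \emph{labeling} $\chi:V\to[n]$, and its cost is
\[
\disagree(G,\chi)=\sum_{uv\in E^+:\ \chi(u)\ne\chi(v)}w_{uv}\ +\sum_{uv\in E^-:\ \chi(u)=\chi(v)}w_{uv}\,.
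\]
The problem $\mindisagree$ asks for a labeling of minimum cost; we denote this cost by $\OPT$. With arbitrary weights the problem is equivalent to minimum multicut, and the best known polynomial-time approximation factor is $O(\log n)$~\cite{CGW,DEFI}.

\paragraph{Correlation Clustering with Limited Memory.}
A \emph{semi-streaming} algorithm reads the edges sequentially and keeps $\tO(n)=O(n\polylog n)$ bits. For complete graphs with weights $\pm1$ this restriction costs almost nothing. One pass gives a $(1+\epsilon)$-approximation with exponential post-processing~\cite{ACGMW,BCMT}, and a sketch of size $\tO(n)$ suffices to match any polynomial-time offline factor up to an additive $\epsilon$~\cite{AKP}.

Much less is known for arbitrary weights. Ahn, Cormode, Guha, McGregor and Wirth~\cite[Section~3.4]{ACGMW} gave a one-pass, polynomial-time $O(\log|E^-|)$-approximation in $\tO(n+|E^-|)$ space. They also proved that in one pass every finite factor requires $\Omega(n+|E^-|)$ bits. Dong, Jiang, Li and Peng~\cite{DJLP} obtain a logarithmic factor in $\tO(n)$ space, but they assume an oracle that predicts a good solution of the linear relaxation. Liu, Nguyen, Shah and Woodruff~\cite{LNSW} improve the space needed to evaluate a fixed partition into two clusters. We ask how good a clustering can be found in $\tO(n)$ space when a few passes are allowed.

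\paragraph{Computational Model.}
We work with dynamic graph streams, as in~\cite{ACGMW}. Weights are integers bounded by $\poly(n)$, and each insertion or deletion states the weight of its edge. At any time a pair of nodes carries at most one edge of each sign. Space bounds are in bits and include all computation between and after the passes. ``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$. For a function $x$ and a set $S$ we write $x(S)=\sum_{i\in S}x_i$, and $\log$ denotes the binary logarithm.

\subsection{Our Results}

Table~\ref{tab} places our main result next to the earlier bounds.

\begin{theorem}\label{thm:main}
Let $\Delta=2+|E^-|/n$. There is a randomized algorithm for $\mindisagree$ with arbitrary weights that makes $O(\sqrt{\log\Delta})$ passes over a dynamic stream, uses $\tO(n)$ space, and with high probability returns an $O(\sqrt{\log\Delta})$-approximation. In particular, the number of passes and the approximation factor are both $O(\sqrt{\log n})$.
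\end{theorem}

\begin{table}[h]
\centering
\caption{Bounds for $\mindisagree$ with arbitrary weights in dynamic streams.}\label{tab}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Source & Passes & Space Bound & Time & Approximation Factor\\
\hline
\cite{ACGMW} & 1 & $\tO(n+|E^-|)$ & polynomial & $O(\log|E^-|)$\\
\cite{ACGMW} & 1 & $\Omega(n+|E^-|)$ & any & any\\
Repeated sampling & $O(\log n/\log\log n)$ & $\tO(n)$ & exponential & $O(\log n/\log\log n)$\\
\hline
Theorem~\ref{thm:main} & $O(\sqrt{\log n})$ & $\tO(n)$ & exponential & $O(\sqrt{\log n})$\\
\hline
\end{tabular}
\end{table}

The third row is what the standard sample-and-solve method~\cite{Clarkson,LMSV} achieves with unlimited time; see Section~\ref{sec:clean}. To our knowledge, no factor of the form $(\log n)^{1-\Omega(1)}$ was known for semi-streaming algorithms with $\polylog n$ passes, even without deletions and with unlimited time. Corollary~\ref{cor:multicut} gives the same guarantee for minimum multicut.

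In return for the smaller space and the better factor, we use more passes and more time than~\cite{ACGMW}. Their lower bound shows that more than one pass is necessary. A polynomial running time would improve the best known offline factor for multicut. We do not know whether a constant factor is achievable; Section~\ref{sec:limits} discusses this.

\subsection{Techniques and Roadmap}

Suppose we sample $\tO(n)$ negative edges and solve the sampled instance exactly. There are $n^n$ labelings, so a union bound only guarantees error $1/\polylog n$ on the unsampled edges. We must then repeat $\log n/\log\log n$ times, paying about $\OPT$ each time. To reduce the error to $s^{-\Omega(1)}$, we want to search among only $2^{\tO(n/s)}$ candidates.

After the preliminaries of Section~\ref{sec:basic}, Section~\ref{sec:prices} supplies such candidates. Each node copies its label from one of $\tO(n/s)$ representatives. The nodes that copy a wrong label have total \emph{price} $O(\log s)\cdot\OPT$, where prices are dual variables for the problem of cutting nodes off into clusters of size at most $s$. Section~\ref{sec:round} shows how to find a good candidate, together with a cheap set of exceptional nodes, in five passes.

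Section~\ref{sec:multi} repeats this step. Each repetition costs $O(\OPT)$, but we pay for exceptional nodes only once, at the end, and only for those that were exceptional in many repetitions. The resulting factor is $O(\log n/\log s+\log s)$, and we take $\log s=\Theta(\sqrt{\log n})$.

Several ingredients are adapted from earlier work. Lemma~\ref{lem:cover} uses the rounding of Kleinberg and Tardos~\cite{KT}, and Lemma~\ref{lem:update} is an entropy-regularized multiplicative-weights argument~\cite{AHK}. Lemma~\ref{lem:radius} uses the random partition of Calinescu, Karloff and Rabani~\cite{CKR}; it is closely related to the $O(\log s)$-approximation for small-set expansion~\cite{HC,ALLS}. Lemma~\ref{lem:reps} turns a distance bound into a congestion bound as R\"acke does~\cite{Racke}, and the reduction to a small core is in the spirit of Madry~\cite{Madry}. Describing a node set by the neighborhood of a small sample goes back to Kleitman and Winston~\cite{KW} and to Goldreich, Goldwasser and Ron~\cite{GGR}. The reweighting of negative edges follows Clarkson~\cite{Clarkson}.

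\section{Basic Data Structures and Parameters}\label{sec:basic}

\subsection{First Data Structure: Sparsification}

\begin{theorem}[\cite{AGM,GKP}]\label{thm:sparse}
In one pass over a dynamic stream and $\tO(n)$ space, one can compute a graph with $\tO(n)$ edges and $O(\log n)$-bit weights that, with high probability, preserves every cut of $(V,E^+)$ within a factor $1\pm\frac12$.
\end{theorem}

We double the weights of this sparsifier and round them up to powers of two. We then add a path through all nodes, with weight $2^{-\lceil\log n\rceil}$ on each edge. Call the resulting connected multigraph $H$ and its weights $h_e$; these lie between $1/\poly(n)$ and $\poly(n)$. Let $\partial(S)$ be the weight of the edges of $H$ leaving $S\subseteq V$, and let $\cut(\chi)$ be the weight of the edges of $H$ whose endpoints have different labels. If $w^+(\chi)$ is the weight of the positive edges of $G$ cut by $\chi$, then
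\begin{equation}\label{eq:sparse}
w^+(\chi)\le\cut(\chi)\le6\,w^+(\chi)+1 .
\end{equation}
The common refinement of several labelings has $\cut$ value at most the sum of their $\cut$ values.

\subsection{Second Data Structure: Edge Sampling}

Call $p:E^-\to[0,1]$ a \emph{weighting} if its values are multiples of a common unit $1/\poly(n)$, and $p(e)$ can be computed from the endpoints of $e$, its weight, and data stored before the current pass.

\begin{lemma}\label{lem:sample}
Let $m\le\poly(n)$. In one pass and $m\polylog n$ space one can draw $m$ independent edges with probabilities proportional to a weighting $p$, up to total variation error $n^{-c}$. If $p$ is nonzero on at most $m$ edges, all of them can be recovered with high probability within the same bounds.
\end{lemma}
\begin{proof}
An $\ell_0$-sampler~\cite{JST} uses $\polylog n$ bits and returns a uniformly random nonzero coordinate of a dynamically updated vector of dimension $\poly(n)$, up to error $n^{-c}$ for any constant $c$. Represent an edge whose $p$-value is $j$ units by $j$ coordinates equal to one. For recovery, draw $O(m\log n)$ uniform samples from the support of $p$.
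\end{proof}

The sum of a weighting over all edges, or over the edges at each node, is computed exactly by counters.

\subsection{Parameters}\label{sec:param}

The first pass builds $H$ and counts $|E^-|$. We then set
\[
\tau=\max\{14,\lceil\sqrt{\log\Delta}\,\rceil\},\qquad b=2^\tau,\qquad L=b^2,\qquad s=L^5,\qquad k=33\tau,\qquad \alpha=1+48\ln s .
\]
Thus $\alpha=O(\tau)$ and $s=2^{O(\sqrt{\log n})}$. We may assume $s<n$, since otherwise $n$ is bounded by a constant. A node set is \emph{small} if it has at most $s$ nodes.

Fix an optimal labeling $\chi^*$, and let $N^*$ be the set of negative edges inside its clusters. If $\OPT=0$, the connected components of the sparsifier in Theorem~\ref{thm:sparse} form an optimal clustering. Otherwise there is a power of two $B$ with $7\OPT\le B<14\OPT$, and~\eqref{eq:sparse} gives
\begin{equation}\label{eq:B}
\cut(\chi^*)\le B\qquad\text{and}\qquad w(N^*)\le B .
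\end{equation}
We assume that $B$ is known until Section~\ref{sec:together}, and we put $\beta=\alpha B$.

\section{Node Prices in Small Space}\label{sec:prices}

This section concerns only the stored graph $H$ and uses no passes. Define the set of \emph{price vectors}
\[
\cY=\{y\in\mathbb{R}_{\ge0}^V:\ y(S)\le\partial(S)\text{ for every small }S\},
\]
and let $\phi(Z)=\max_{y\in\cY}y(Z)$ for $Z\subseteq V$. The polytope $\cY$ is closed under decreasing coordinates towards zero.

\subsection{From Prices to Small Clusters}

\begin{lemma}\label{lem:cover}
For every $Z\subseteq V$ there is a labeling $\zeta$ with $\cut(\zeta)\le4\phi(Z)$ in which every cluster that meets $Z$ is small.
\end{lemma}
\begin{proof}
By LP duality there are numbers $x_S\ge0$, one for each small set, such that $\sum_Sx_S\partial(S)=\phi(Z)$ and $a_v:=\sum_{S\ni v}x_S\ge1$ for all $v\in Z$. For an edge $e=uv$ of $H$, let $\ell_e$ be the sum of $x_S$ over the sets containing exactly one of $u,v$. Then $\sum_eh_e\ell_e=\phi(Z)$ and $|a_u-a_v|\le\ell_e$.

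Choose $\theta$ uniformly in $[\frac12,1]$ and let $W=\{v:a_v\ge\theta\}\supseteq Z$. Give each set $S$ with $x_S>0$ an independent exponential clock of rate $x_S$. Group the nodes of $W$ by the earliest set that contains them, and let $V\setminus W$ be one more cluster. All clusters inside $W$ are small.

Exactly one of $u,v$ lies in $W$ with probability at most $2\ell_e$. If both lie in $W$, they are separated only when the earliest set containing $u$ or $v$ contains just one of them. This has probability at most $\ell_e/a_u\le2\ell_e$. The expected $\cut$ value is therefore at most $4\phi(Z)$.
\end{proof}

\subsection{Updating the Prices}

The sampling procedure of Section~\ref{sec:round} controls $y(Z)$ for one price vector $y$, whereas Lemma~\ref{lem:cover} needs a bound for all of them. The next lemma bridges this gap in $k=O(\log s)$ rounds.

\begin{lemma}\label{lem:update}
There is a rule, computable in $\tO(n)$ space, that maps node sets $Z_1,\dots,Z_{t-1}$ to a vector $y^{(t)}\in\cY$ with $O(\log n)$-bit entries, with the following property. If $y^{(t)}(Z_t)\le\gamma$ for $t=1,\dots,k$, then the set $Z$ of nodes that lie in at least $16\tau$ of $Z_1,\dots,Z_k$ satisfies $\phi(Z)\le17(\gamma+1)$.
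\end{lemma}
\begin{proof}
Let $\kappa_v$ be the minimum of $\partial(S)$ over small sets $S\ni v$. It is positive because $H$ is connected and $s<n$. Put $z_v=\kappa_v/(2s)$. Then $2z\in\cY$, and every $y\in\cY$ has $y_v\le2sz_v$. Define
\[
D(y\|x)=\sum_v\Big(y_v\ln\frac{y_v}{x_v}-y_v+x_v\Big)\ge0,\qquad
\Psi(c)=\max_{y\in\cY}\big(\langle c,y\rangle-D(y\|z)\big).
\]
The maximizer $y^c$ is unique and has positive entries. First-order optimality gives
\begin{equation}\label{eq:breg}
\langle c,y\rangle-D(y\|z)\le\Psi(c)-D(y\|y^c)\qquad\text{for all }y\in\cY .
\end{equation}
Hence, for every $A\subseteq V$, maximizing coordinate by coordinate,
\begin{equation}\label{eq:step}
\Psi(c+\mathbf 1_A)\le\Psi(c)+\max_{y\ge0}\big(y(A)-D(y\|y^c)\big)=\Psi(c)+(\mathrm e-1)\,y^c(A).
\end{equation}

Let $c_t=\sum_{i\le t}\mathbf 1_{Z_i}$. The rule takes $y^{(t)}\in\cY$ within $\ell_1$-distance $1$ of $y^{c_{t-1}}$. Since $\Psi(0)=0$, inequality~\eqref{eq:step} gives $\Psi(c_k)\le2k(\gamma+1)=66\tau(\gamma+1)$.

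For a lower bound, let $y^*\in\cY$ be supported on $Z$ with $y^*(Z)=\phi(Z)$, and consider $y=z+y^*/2\in\cY$. We have $\langle c_k,y\rangle\ge8\tau\phi(Z)$. Also $y_v/z_v\le1+s$ and $\ln(1+s)\le8\tau$, so
\[
D(y\|z)=\sum_v\int_{z_v}^{y_v}\ln\frac{x}{z_v}\,dx\le\sum_v\frac{y^*_v}{2}\ln(1+s)\le4\tau\phi(Z).
\]
Thus $\Psi(c_k)\ge4\tau\phi(Z)$, which proves the bound on $\phi(Z)$.

To compute $y^{(t)}$, enumerate the points of $\cY$ on a grid of spacing $n^{-C}$, evaluate the objective to precision $n^{-C}$, and keep the best point. Rounding $y^c$ down to the grid stays in $\cY$ and loses at most $n^{-C+O(1)}$. By~\eqref{eq:breg}, the point $y$ that we keep has $D(y\|y^c)\le n^{-C+O(1)}$. All entries are at most $\poly(n)$, and $D(y\|x)\ge\sum_v(y_v-x_v)^2/(2\max\{x_v,y_v\})$. So a large constant $C$ gives the required accuracy.
\end{proof}

\subsection{From Prices to Representatives}

We now show that each node $v$ can spread $y_v$ units of flow over $s$ nodes, with total congestion $O(\log s)$. We begin with the dual statement.

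\begin{lemma}\label{lem:radius}
Let $y\in\cY$. Give the edges of $H$ positive lengths $\ell_e$, let $d$ be the shortest-path metric, and let $r(v)$ be the distance from $v$ to its $s$-th nearest node, counting $v$ itself. Then
$\sum_vy_v\,r(v)\le\alpha\sum_eh_e\ell_e$.
\end{lemma}
\begin{proof}
Write $\mathcal B(v,x)$ for the closed ball of radius $x$ around $v$. The function $r$ is positive and $1$-Lipschitz, and $|\mathcal B(v,x)|<s$ for $x<r(v)$. Choose $\theta$ uniformly in $[\frac16,\frac13]$ and a uniformly random order of $V$. The \emph{center} of $v$ is the first node of $\mathcal B(v,\theta r(v))$ in this order. If $v$ has center $c$, then $d(v,c)\le(r(c)+d(v,c))/3$, so $d(v,c)\le r(c)/2$. The nodes with a given center therefore form a small set.

Let $uv$ be an edge of $H$ and $\epsilon=d(u,v)/r(u)$. We claim that $u$ and $v$ have different centers with probability at most $24\epsilon\ln s$. This is trivial for $\epsilon>\frac1{12}$. Otherwise, both $\mathcal B(u,\theta r(u))$ and $\mathcal B(v,\theta r(v))$ contain $\mathcal B(u,(\theta-2\epsilon)r(u))$ and are contained in $\mathcal B(u,(\theta+2\epsilon)r(u))$. The centers agree if the first node of the outer ball lies in the inner ball. With $g(x)=|\mathcal B(u,x\,r(u))|$, the probability of different centers given $\theta$ is thus at most
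\[
1-\frac{g(\theta-2\epsilon)}{g(\theta+2\epsilon)}\le\ln g(\theta+2\epsilon)-\ln g(\theta-2\epsilon).
\]
On $[0,\frac12]$ we have $0\le\ln g\le\ln s$. The integral of the right side over $\theta\in[\frac16,\frac13]$ telescopes to at most $4\epsilon\ln s$, and the density of $\theta$ is $6$. This proves the claim.

For each node $c$ and each $x>0$, let $S_{c,x}$ be the set of nodes $v$ with center $c$ and $r(v)>x$. It is small, so $y(S_{c,x})\le\partial(S_{c,x})$. Sum this over $c$ and integrate over $x$. The left side becomes $\sum_vy_vr(v)$. On the right, an edge $e=uv$ contributes $h_e|r(u)-r(v)|\le h_ed(u,v)$ if the centers agree, and $h_e(r(u)+r(v))\le h_e(d(u,v)+2r(u))$ otherwise. By the claim, its expected contribution is at most $h_e(1+48\ln s)d(u,v)\le\alpha h_e\ell_e$.
\end{proof}

\begin{lemma}\label{lem:reps}
Given $y\in\cY$ with $O(\log n)$-bit entries, one can sample in $\tO(n)$ space a map $\pi:V\to V$ such that $|\pi(V)|=O((n/s)\log n)$ with high probability and, for every fixed labeling $\chi$,
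\[
\E\big[\,y(\{v:\chi(v)\ne\chi(\pi(v))\})\,\big]\le4\alpha\cut(\chi).
\]
\end{lemma}
\begin{proof}
Let $M$ be the number of edges of $H$. Let $\Lambda\ge1$ be the least power of two with $\Lambda\ge y(V)/\min_eh_e$, and let $J=\Lambda\lceil\log M\rceil$. Start with $A_e=0$ for every edge, and for $j=1,\dots,J$ do the following.
\begin{enumerate}
\item Set $\ell_e=2^{\lfloor A_e\rfloor}/h_e$. Let $N_j(v)$ consist of the $s$ nodes nearest to $v$, with ties broken by index.
\item Send $y_v/s$ units of flow from each $v$ to each node of $N_j(v)$ along a shortest path. Let $f_j(e)$ be the total flow on $e$.
\item Increase each $A_e$ by $f_j(e)/(\Lambda h_e)$, which is at most $1$.
\end{enumerate}
Let $P=\sum_e2^{A_e}$ at the start of iteration $j$. Lemma~\ref{lem:radius} gives $\sum_e\ell_ef_j(e)\le\sum_vy_vr(v)\le\alpha P$. Since $2^a\le1+a$ for $a\in[0,1]$, the iteration increases $P$ by at most $(2/\Lambda)\sum_e\ell_ef_j(e)\le(2\alpha/\Lambda)P$. At the end, therefore, $A_e\le\log M+3\alpha J/\Lambda\le4\alpha J/\Lambda$. Equivalently,
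\[
\frac1J\sum_{j=1}^Jf_j(e)\le4\alpha h_e\qquad\text{for every edge }e .
\]

Choose $j\in[J]$ uniformly and a uniformly random order of $V$. Let $\pi(v)$ be the first node of $N_j(v)$ in this order. With high probability each $N_j(v)$ contains one of the first $O((n/s)\log n)$ nodes, which bounds $|\pi(V)|$. Given $j$, the node $\pi(v)$ is uniform in $N_j(v)$. A flow path whose ends have different labels contains an edge cut by $\chi$. So the expectation in the lemma is at most $\frac1J\sum_j\sum_{e\text{ cut by }\chi}f_j(e)\le4\alpha\cut(\chi)$.

For the space bound, choose $j$ first and stop at iteration $j$. Store only the current values $A_e$ and $f_j(e)$, and treat the sources $v$ one at a time. All numbers have $\polylog n$ bits, because $A_e=O(\alpha\log n)$.
\end{proof}

\section{Learning a Clustering in Small Space}\label{sec:round}

Let $\chi$ be a labeling and $Z$ a node set. A negative edge $uv$ is \emph{missed} by $(\chi,Z)$ if $\chi(u)=\chi(v)$ and $u,v\notin Z$. This section proves the following lemma, which is one round of the algorithm.

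\begin{lemma}\label{lem:round}
Let $y\in\cY$ have $O(\log n)$-bit entries, and let $p$ be a weighting with $p(E^-)\le nL^6$ and $p(N^*)\le n$. In five passes and $\tO(n)$ space one can find, with high probability, a pair $(\chi,Z)$ such that
\[
\cut(\chi)\le B,\qquad y(Z)\le30\beta,\qquad p(\{e:e\text{ is missed by }(\chi,Z)\})\le30\,nL^5 .
\]
\end{lemma}

The representatives give a short description of $\chi$. The difficulty is that $Z$ may need $\Omega(n)$ bits to describe, so we specify it implicitly, through the negative edges themselves. In this section ``edge'' means negative edge.

\subsection{Hypotheses and Their Scores}

Let $\deg(v)=\sum_{e\ni v}p(e)$, and put
\[
\lambda=\frac{\beta}{nL^5},\qquad q_v=\min\Big\{\frac1s,\ \frac{L}{\deg(v)}\Big\},
\]
with $q_v=1/s$ when $\deg(v)=0$. Sample $\pi$ by Lemma~\ref{lem:reps} and let $T=\pi(V)$. Independently give each node $x$ a uniform rank $\rho(x)\in[0,1]$, and let $R=\{x:\rho(x)<1/s\}$. A node $x$ is a \emph{witness} of $v$ if $vx$ is an edge and $\rho(x)<q_v\,p(vx)$. Every witness lies in $R$, and each node has at most $L$ witnesses in expectation. Only $\poly(n)$ comparisons with ranks matter, so with high probability $O(\log n)$ bits per rank determine them all.

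A \emph{hypothesis} is a pair $(\sigma,I)$ with $\sigma:T\to[n]$ and $I\subseteq R$. Relative to a hypothesis we use three terms.
\begin{itemize}
\item An edge $uv$ is \emph{internal} if $\sigma(\pi(u))=\sigma(\pi(v))$.
\item A node $v$ is \emph{marked} if it has a witness $x\in I$ such that $vx$ is internal.
\item An edge $uv$ is \emph{charged to $v$} if $v$ is marked, or if $uv$ is internal and $u$ is unmarked.
\end{itemize}
Let $g_v$ be the total $p$-value of the edges charged to $v$. The \emph{score} of the hypothesis is $Q+F$, where
\[
Q=\min_{\chi:\ \cut(\chi)\le B}y(\{v:\chi(v)\ne\sigma(\pi(v))\}),\qquad F=\sum_v\min\{y_v,\lambda g_v\}.
\]
The next two lemmas show that a low score yields a good pair $(\chi,Z)$, and that some hypothesis has a low score.

\begin{lemma}\label{lem:sound}
Fix a hypothesis, let $\chi$ attain the minimum in $Q$, and let
\[
Z=\{v:\chi(v)\ne\sigma(\pi(v))\}\cup\{v:y_v\le\lambda g_v\}.
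\]
Then $y(Z)\le Q+F$, and the edges missed by $(\chi,Z)$ have total $p$-value at most $F/\lambda$.
\end{lemma}
\begin{proof}
The two parts of $Z$ have price at most $Q$ and $F$, respectively. A missed edge has both endpoints outside the first part, so it is internal. It is charged to a marked endpoint if it has one, and to both endpoints otherwise. In either case it is charged to a node outside $Z$. Each such node $v$ contributes exactly $\lambda g_v$ to $F$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $Z^*=\{v:\chi^*(v)\ne\chi^*(\pi(v))\}$. The hypothesis $(\chi^*|_T,\ R\setminus Z^*)$ has expected score at most $13\beta$.
\end{lemma}
\begin{proof}
By~\eqref{eq:B} we have $Q\le y(Z^*)$, and clearly $F\le y(Z^*)+\lambda\sum_{v\notin Z^*}g_v$. Lemma~\ref{lem:reps} gives $\E[y(Z^*)]\le4\beta$. It remains to show, for fixed $\pi$, that the expectation of $\sum_{v\notin Z^*}g_v$ over the ranks is at most $5nL^5$.

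First consider the marked nodes $v\notin Z^*$, for which $g_v=\deg(v)$. An internal edge with both endpoints outside $Z^*$ belongs to $N^*$. Hence $v\notin Z^*$ is marked with probability at most $q_v\sum_{e\in N^*,\,e\ni v}p(e)$. Since $q_v\deg(v)\le L$, these nodes contribute at most $2L\,p(N^*)\le2nL$ in expectation.

Next consider the unmarked nodes $v\notin Z^*$. For any node $u\in V$, let $a_u$ be the total $p$-value of the internal edges from $u$ to $V\setminus Z^*$. An edge $uv$ charged to an unmarked $v$ is internal and has $u$ unmarked. So these nodes contribute at most the sum of $a_u$ over all unmarked $u$. The node $u$ is unmarked with probability
\[
\prod_{x\notin Z^*:\ ux\text{ internal}}\big(1-q_u\,p(ux)\big)\le\exp(-q_ua_u).
\]
Moreover $a_u\exp(-q_ua_u)\le1/q_u\le s+\deg(u)/L$. Summing over $u$ gives at most $ns+2p(E^-)/L\le3nL^5$. The two contributions total at most $5nL^5$.
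\end{proof}

\subsection{Estimating All Scores at Once}

The term $Q$ depends only on stored data, and can be computed in $\tO(n)$ space by enumerating labelings. The term $F$ has to be estimated from the stream.

\begin{lemma}\label{lem:estimate}
In three passes and $\tO(n)$ space one can build a data structure that, with high probability, estimates $F$ within additive error $2\beta$ for all hypotheses simultaneously.
\end{lemma}
\begin{proof}
With high probability $|T|$ and $|R|$ are $O((n/s)\log n)$, and every node has $O(L+\log n)$ witnesses. Fix $\pi$ and ranks with these properties. The number of hypotheses is then $n^{|T|}2^{|R|}=\exp(O((n/s)\log^2n))$.

The first pass computes all degrees. Let $W=\sum_v\deg(v)$, so that $\lambda W\le2L\beta$. If $W=0$ then $F=0$. Otherwise, for a random node $v$ drawn with probability $\deg(v)/W$,
\[
F=\lambda W\cdot\E_v\Big[\min\Big\{\frac{y_v}{\lambda\deg(v)},\ \frac{g_v}{\deg(v)}\Big\}\Big].
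\]
A \emph{test} consists of such a random node $v$ and $L^2$ independent edges at $v$, drawn with probabilities proportional to $p$. Its \emph{value} on a hypothesis is the minimum of $y_v/(\lambda\deg(v))$ and the fraction of its edges that are charged to $v$. The value lies in $[0,1]$. Given $v$, that fraction has mean $g_v/\deg(v)$ and standard deviation at most $1/(2L)$. So the expected value of a test is within $1/(2L)$ of $F/(\lambda W)$.

In the second pass we draw $m=O(L^2(n/s)\log^2n)$ independent tests, using Lemma~\ref{lem:sample}. By Hoeffding's inequality and a union bound, with high probability their average value is within $1/(2L)$ of its expectation for every hypothesis. Multiplying the average by $\lambda W$ then estimates $F$ within $\lambda W/L\le2\beta$.

To evaluate a test on a hypothesis, it suffices to know $\pi$ and the witnesses of the at most $L^2+1$ nodes in the test. The third pass recovers these witnesses, again by Lemma~\ref{lem:sample}. As $s=L^5$, the number of stored edges is
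\[
m\,(L^2+1)\cdot O(L+\log n)=O\big(L^5(n/s)\log^3n\big)=O(n\log^3n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Build the data structure of Lemma~\ref{lem:estimate}, enumerate the hypotheses, and keep one of least estimated score. For this hypothesis, a fourth pass finds all marked nodes, with one counter per node. A fifth pass computes every $g_v$, and hence the exact score.

By Lemma~\ref{lem:complete} and Markov's inequality, with probability at least $\frac12$ some hypothesis has score at most $26\beta$. If the estimates are also accurate, the hypothesis we keep has score at most $30\beta$. We run $O(\log n)$ independent copies in parallel and take the least exact score, which is at most $30\beta$ with high probability. Lemma~\ref{lem:sound} then gives the pair $(\chi,Z)$, since $30\beta/\lambda=30nL^5$.
\end{proof}

\section{Multipass Algorithm: $\mindisagree$ with Arbitrary Weights}\label{sec:multi}

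We measure progress by the capped weights
\[
\bar p(e)=\min\{1,\ nw_e/B\},\qquad e\in E^- .
\]
By~\eqref{eq:B} we have $\bar p(N^*)\le n$. For a labeling $\xi$, let $U(\xi)$ be the set of negative edges inside its clusters. The main phase brings $\bar p(U(\xi))$ down to $2nL^6$, and a clean-up phase handles what remains.

\subsection{The Main Phase}

Let $\mu_t(e)$ be the number of rounds $i\le t$ in which $(\chi_i,Z_i)$ misses $e$, and define
\[
p_t(e)=\bar p(e)\cdot b^{\,\min\{\mu_t(e),\tau\}-\tau}.
\]
This is a weighting: we store all the pairs $(\chi_i,Z_i)$, and $Bb^\tau\le\poly(n)$. The phase proceeds as follows.
\begin{enumerate}
\item For $t=1,\dots,k$, compute $y^{(t)}$ from $Z_1,\dots,Z_{t-1}$ by Lemma~\ref{lem:update}. Apply Lemma~\ref{lem:round} to $y^{(t)}$ and $p_{t-1}$, and call its output $(\chi_t,Z_t)$.
\item Let $Z$ be the set of nodes that lie in at least $16\tau$ of the sets $Z_t$. By enumeration, find a labeling $\zeta$ of least $\cut$ value in which every cluster meeting $Z$ is small.
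\item Return the common refinement $\xi_0$ of $\zeta,\chi_1,\dots,\chi_k$.
\end{enumerate}

\begin{lemma}\label{lem:mainphase}
The main phase uses $O(\tau)$ passes and $\tO(n)$ space. With high probability, $\cut(\xi_0)=O(\tau B)$ and $\bar p(U(\xi_0))\le2nL^6$.
\end{lemma}
\begin{proof}
We first check that Lemma~\ref{lem:round} applies in every round. Since $p_t\le\bar p$, we have $p_t(N^*)\le n$. Since $b^\tau=2^{\tau^2}\ge\Delta$, we have $p_0(E^-)\le n$. A round multiplies the values of the missed edges by at most $b$ and leaves the others unchanged. By induction, for $t\le k$,
\[
p_t(E^-)\le n+30\,t\,b\,nL^5\le991\,\tau\,b\,nL^5\le nL^6,
\]
where the last step uses $L=b^2$ and $2^\tau\ge991\tau$ for $\tau\ge14$.

Thus $\cut(\chi_t)\le B$ and $y^{(t)}(Z_t)\le30\beta$ for all $t$. Lemmas~\ref{lem:update} and~\ref{lem:cover} give $\cut(\zeta)\le68(30\beta+1)=O(\tau B)$. Therefore $\cut(\xi_0)\le kB+\cut(\zeta)=O(\tau B)$.

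Now consider $e\in U(\xi_0)$. If $\mu_k(e)\ge\tau$, then $\bar p(e)=p_k(e)$, so these edges contribute at most $p_k(E^-)\le nL^6$. Otherwise there are more than $32\tau$ rounds in which $e$ is not missed. No $\chi_t$ separates the endpoints of $e$, so in each of these rounds one endpoint lies in $Z_t$. Hence one endpoint lies in $Z$, and $e$ is inside a small cluster of $\zeta$. There are at most $ns\le nL^6$ such edges, and each has $\bar p(e)\le1$.
\end{proof}

\subsection{The Clean-Up Phase}\label{sec:clean}

\begin{lemma}\label{lem:clean}
Suppose $\bar p(U(\xi_0))\le2nL^6$. In $O(\tau)$ passes and $\tO(n)$ space one can find, with high probability, a labeling $\xi$ with $\cut(\xi)\le\cut(\xi_0)+O(\tau B)$ and $w(U(\xi))\le3B$.
\end{lemma}
\begin{proof}
For $i=1,\dots,6\tau+1$, use one pass to draw $O(n\log n)$ edges of $U(\xi_{i-1})$ with probabilities proportional to $\bar p$; if this set is empty we are done. Among the labelings with $\cut$ value at most $B$, find one that leaves the fewest samples inside its clusters. Let $\xi_i$ be its common refinement with $\xi_{i-1}$.

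By Hoeffding's inequality and a union bound over the $n^n$ labelings, with high probability every sample fraction is within $\frac18$ of the true fraction. Comparing our choice with $\chi^*$ gives
\begin{equation}\label{eq:clean}
\bar p(U(\xi_i))\le n+\tfrac14\,\bar p(U(\xi_{i-1})).
\end{equation}
As $L^6=4^{6\tau}$, the last labeling $\xi'$ has $\bar p(U(\xi'))\le\frac43n+\frac12n<2n$.

It follows that the edges of $U(\xi')$ with $w_e<B/n$ have total weight at most $2B$, and that $U(\xi')$ has at most $2n$ other edges. We recover the latter in one more pass. Among the labelings with $\cut$ value at most $B$, we find one that leaves the least weight of these edges inside its clusters. By~\eqref{eq:B} this weight is at most $B$. Its common refinement with $\xi'$ is the required $\xi$.
\end{proof}

\paragraph{Remark.}
With $O(n\log^3n)$ samples per pass, the factor $\frac14$ in~\eqref{eq:clean} becomes $1/\log n$. Running this phase alone, starting from a single cluster, gives the third row of Table~\ref{tab}.

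\subsection{Combining the Phases}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the first pass, run both phases in parallel for all $O(\log n)$ possible powers of two $B$. Abandon any run that fails or exceeds its space bound. The candidate solutions are the outputs of the remaining runs and the partition of $(V,E^+)$ into connected components. A last pass computes the exact cost of each candidate, and we return the cheapest.

If $\OPT=0$, the partition into components is optimal. Otherwise consider the value of $B$ from Section~\ref{sec:param}. By~\eqref{eq:sparse} and Lemmas~\ref{lem:mainphase} and~\ref{lem:clean}, with high probability its run returns a labeling $\xi$ with
\[
\disagree(G,\xi)\le\cut(\xi)+w(U(\xi))=O(\tau B)=O(\sqrt{\log\Delta})\cdot\OPT .
\]
The algorithm makes $O(\tau)=O(\sqrt{\log\Delta})$ passes and uses $\tO(n)$ space in total.
\end{proof}

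\paragraph{Application to Multicut.}
In minimum multicut we must separate $K$ given pairs of distinct nodes by removing edges of least total weight. The one-pass algorithm of~\cite[Section~3.3]{ACGMW} has factor $O(\log K)$ and uses $\tO(n+K)$ space.

\begin{corollary}\label{cor:multicut}
If both the edges and the $K$ terminal pairs arrive in a dynamic stream, minimum multicut can be approximated within $O(\sqrt{\log(2+K/n)})$, with high probability, in $O(\sqrt{\log(2+K/n)})$ passes and $\tO(n)$ space.
\end{corollary}
\begin{proof}
Treat the graph edges as positive, and each terminal pair as a negative edge of weight $n^C$. Choose the constant $C$ so that $n^C$ exceeds the total positive weight times the factor of Theorem~\ref{thm:main}. Then both an optimal clustering and the computed one separate every pair, and their costs are the weights of the corresponding multicuts.
\end{proof}

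\section{Limits of the Approach}\label{sec:limits}

The natural target is a constant factor in $\tO(n)$ space and $\polylog n$ passes. We neither achieve this nor rule it out, and we do not claim that the bounds of Theorem~\ref{thm:main} are optimal.

Our factor balances $\log\Delta/\log s$ against losses of order $\log s$. These arise in the price updates of Lemma~\ref{lem:update}, in the congestion of Lemma~\ref{lem:reps}, and in the clean-up phase. The loss in Lemma~\ref{lem:reps} cannot be avoided as long as each node copies a single representative. To see this, let $H$ be the hypercube on $n$ nodes with unit weights, and let $s=\sqrt n$. The edge-isoperimetric inequality $\partial(S)\ge|S|\log(n/|S|)$ shows that $y_v=\frac12\log n$ is a price vector. A Hamming ball of radius $\frac1{20}\log n$ has at most $n^{0.3}$ nodes. So if $|\pi(V)|\le n^{0.6}$, almost every $v$ differs from $\pi(v)$ in more than a $\frac1{20}$ fraction of the coordinates. For the labeling $\chi$ given by a random coordinate, the wrongly copied nodes then have expected price $\Omega(n\log n)=\Omega(\log s)\cdot\cut(\chi)$.

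\end{document}
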